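\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{T}{Theorem}
\newtheorem*{theorem}{Main Theorem}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\LL}{\mathcal{L}}

\title[Almost recognizability by Gruenberg--Kegel graph]{A short proof of almost recognizability by Gruenberg--Kegel graph of finite simple exceptional groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a finite simple exceptional group of Lie type whose Gruenberg--Kegel graph has at least three connected components. Maslova, Panshin, and Staroletov proved that only finitely many finite groups share this graph with $L$, unless $L$ is a Suzuki group or $G_2(3)$, in which case infinitely many do. We give a short proof of their theorem which treats all the families together and uses no earlier recognition result. Instead of identifying the nonabelian composition factor of a group with the given graph, we show directly that its Fitting subgroup is trivial.
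\end{abstract}

\maketitle

All groups below are finite, unless they are called algebraic. We write $\pi(n)$ for the set of primes dividing an integer $n$, and $\pi(G)$ for $\pi(|G|)$. Joining distinct primes $a,b\in\pi(G)$ whenever $G$ has an element of order $ab$, we obtain the {\it Gruenberg--Kegel graph} $\Gamma(G)$. The number of its connected components is $s(G)$. When $|G|$ is even, $\pi_1(G)$ stands for the component containing $2$, and we put
$$\sigma(G)=\pi(G)\setminus\pi_1(G).$$

If, up to isomorphism, only finitely many groups $H$ satisfy $\Gamma(H)=\Gamma(G)$, then $G$ is {\it almost recognizable} (by Gruenberg--Kegel graph); otherwise it is {\it unrecognizable}. Cameron and Maslova~\cite{CM} showed that the first alternative holds exactly when all these groups $H$ are almost simple.

The components of the graphs of simple groups were determined by Williams~\cite{Wi} and Kondrat'ev~\cite{Ko90}; see \cite[Tables~1--3]{KM} for the corrected lists. The simple groups $S$ with $s(S)\ge3$ are the following. We describe a component $\pi(m)\subseteq\sigma(S)$ by giving the integer $m$, and $\Phi_d$ is the $d$th cyclotomic polynomial.

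\smallskip
$(1)$ The groups in Table~1. (The underlining is explained in Proposition~\ref{underlined}.)

$(2)$ The groups in Table~2. Their orders are divisible by $5$, and all vertices in $\sigma(S)$ are isolated.

$(3)$ $A_n$, where $n\ge7$ and $n-2$, $n$ are primes, with components $n-2$ and $n$.

$(4)$ ${}^2B_2(q)$, where $q=2^{2m+1}>2$, with components $q-1$, $q-\sqrt{2q}+1$, and $q+\sqrt{2q}+1$.

$(5)$ $PSL_2(q)$, where $q>3$, with components $q-1$ and $q+1$ if $q$ is even, and with components $q$ and $(q+\varepsilon)/2$ if $q\equiv\varepsilon\pmod 4$, $\varepsilon=\pm1$.

\begin{table}[ht]
\caption{}
\renewcommand{\arraystretch}{1.4}
{\small
\begin{tabular}{|l|l|l|}
\hline
$S$ & Conditions & Components in $\sigma(S)$\\ \hline
$G_2(q)$ & $q=3^f$ & $\underline{\Phi_6(q)}$, \ $\Phi_3(q)$\\
${}^2G_2(q)$ & $q=3^{2m+1}>3$ & $\underline{q-\sqrt{3q}+1}$, \ $q+\sqrt{3q}+1$\\
${}^2F_4(q)$ & $q=2^{2m+1}>2$ & $\underline{q^2+q+1-\sqrt{2q}\,(q+1)}$, \ $q^2+q+1+\sqrt{2q}\,(q+1)$\\
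$F_4(q)$ & $q$ even & $\underline{\Phi_{12}(q)}$, \ $\Phi_8(q)$\\
$E_8(q)$ & $q\equiv\pm2\pmod5$ & $\underline{\Phi_{24}(q)}$, \ $\Phi_{15}(q)$, \ $\Phi_{30}(q)$\\
$E_8(q)$ & $q\equiv0,\pm1\pmod5$ & $\underline{\Phi_{24}(q)}$, \ $\Phi_{15}(q)$, \ $\Phi_{20}(q)$, \ $\Phi_{30}(q)$\\
${}^2E_6(2)$ & & $\underline{13}$, \ $\underline{17}$, \ $19$\\
$E_7(2)$ & & $\underline{73}$, \ $127$\\
$E_7(3)$ & & $\underline{757}$, \ $1093$\\
${}^2D_n(3)$ & $n=2^m+1\ge5$ prime & $\underline{(3^{n-1}+1)/2}$, \ $(3^n+1)/4$\\ \hline
\end{tabular}}
\end{table}

\begin{table}[ht]
\caption{}
\renewcommand{\arraystretch}{1.2}
{\small
\begin{tabular}{|l|l||l|l||l|l|}
\hline
$S$ & $\sigma(S)$ & $S$ & $\sigma(S)$ & $S$ & $\sigma(S)$\\ \hline
$PSL_3(4)$ & $3,5,7$ & $M_{23},M_{24},Co_2$ & $11,23$ & $Fi_{24}'$ & $17,23,29$\\
$PSU_4(3)$ & $5,7$ & $J_1$ & $7,11,19$ & $O'N$ & $11,19,31$\\
${}^2B_2(8)$ & $5,7,13$ & $J_3$ & $17,19$ & $Ly$ & $31,37,67$\\
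$PSU_6(2),HS$ & $7,11$ & $J_4$ & $23,29,31,37,43$ & $Th$ & $19,31$\\
$M_{11}$ & $5,11$ & $Suz$ & $11,13$ & $B$ & $31,47$\\
$M_{22}$ & $5,7,11$ & $Fi_{23}$ & $17,23$ & $M$ & $41,59,71$\\ \hline
\end{tabular}}
\end{table}

\smallskip
The group ${}^2B_2(8)$ is listed twice for convenience. As in~\cite{MPS}, the group ${}^2G_2(3)'\cong PSL_2(8)$ is regarded as linear. Our aim is a new proof of the following theorem of Maslova, Panshin, and Staroletov~\cite{MPS}.

\begin{theorem}
Let $L$ be a finite simple exceptional group of Lie type with $s(L)\ge3$. If $L$ is $G_2(3)$ or a Suzuki group ${}^2B_2(2^{2m+1})$, $m\ge1$, then $L$ is unrecognizable by Gruenberg--Kegel graph. In all other cases $L$ is almost recognizable by Gruenberg--Kegel graph.
\end{theorem}

Given $G$ with $\Gamma(G)=\Gamma(L)$, the proof in~\cite{MPS} first identifies the nonabelian composition factor $S$ of $G$ and then shows that the solvable radical is trivial. The identification is the long part. It is done separately for each family, and the proof incorporates seven earlier recognition papers: \cite{Ko15,Ko21} for $E_7(2)$, $E_7(3)$, and ${}^2E_6(2)$, \cite{Za06} for ${}^2G_2(q)$, \cite{KB,AKK} for $F_4(q)$ and ${}^2F_4(q)$, \cite{ZSS} for half of the groups $G_2(q)$, and \cite{Za13} for $E_8(q)$ with $q\equiv0,\pm1\pmod5$.

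We omit the identification altogether. If the Fitting subgroup of $G$ is nontrivial, then $S$ has a module on which the elements of prime order from two different components have no nonzero fixed vectors. Whatever $L$ is, this rules out every group in Table~1 except $E_8(q)$, and severely restricts the groups in $(4)$ and $(5)$. What remains is excluded by a few elementary properties of $\Gamma(L)$. None of the recognition theorems above is used, and no Diophantine equation has to be solved. The argument does not give the finer statements of~\cite{MPS} about the isomorphism type of $S$, which Main Theorem does not require.

Besides the list $(1)$--$(5)$, the main external tools are two general theorems on representations, due to Guralnick and Tiep~\cite{GT} and to Tiep and Zalesski~\cite{TZ}. Both are also used in~\cite{MPS}. For the single group $E_7(2)$ we use Premet's theorem on weights instead of~\cite{GT}. Several ideas come from earlier work. Restricting to subgroups of type ${}^3D_4$ goes back to Zavarnitsine~\cite{Za13}. Congruences modulo $3$ and $5$ are used against alternating and $E_8$ composition factors in~\cite{MPS}, as is a coclique through $5$ in $\Gamma(E_8(q))$. Recently Kovalchuk~\cite{Kov}, studying groups with the graph of $PSL_2(p)$, applied \cite{GT} and~\cite{TZ} to remove the Fitting subgroup under a Ree composition factor; this is a special case of our first step.

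Sections~\ref{prelim} and~\ref{graphs} collect the facts we need on modules and on graphs. Almost recognizability is proved in Section~\ref{almost}, and unrecognizability in Section~\ref{unrec}.

\section{Preliminaries}\label{prelim}

\begin{lemma}[{\rm Gruenberg--Kegel, see \cite[Theorem~A]{Wi} and \cite[Lemma~5]{Ma}}]\label{GK}
Let $s(G)\ge3$, and let $K$ be the Fitting subgroup of $G$. Then $S\le\overline G=G/K\le\Aut(S)$ for a nonabelian simple group $S$, and both $K$ and $\overline G/S$ are $\pi_1(G)$-groups. Consequently, the $s(G)-1$ components of $\Gamma(G)$ in $\sigma(G)$ are components of $\Gamma(S)$ contained in $\sigma(S)$.
\end{lemma}

\begin{lemma}[{\rm \cite[Proposition~3.1]{CM}}]\label{finite}
Only finitely many nonabelian simple groups have all their prime divisors in a given finite set.
\end{lemma}

By a {\it module of characteristic $r$} we mean a nonzero finite-dimensional module over the algebraic closure of $\mathbb F_r$, where $r$ is a prime. An element is {\it fixed-point-free} on a module if it fixes no nonzero vector. When looking for fixed vectors we may always pass to an irreducible submodule. The next three lemmas are the parts of the cited theorems that we need.

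\begin{lemma}[{\rm \cite[Theorem~1.3]{GT}}]\label{GT}
Let $S$ be a group from Table~$1$ other than $E_7(2)$. Then each element of $S$ fixes a nonzero vector in each $S$-module of the defining characteristic.
\end{lemma}

\begin{lemma}[{\rm \cite[Theorem~1]{Pr}}]\label{Premet}
Let $\lambda$ be a $p$-restricted dominant weight of a simply connected simple algebraic group of type $A$, $D$, or $E$ in characteristic $p$. The irreducible module with highest weight $\lambda$ has the same set of weights as its counterpart in characteristic $0$.
\end{lemma}

\begin{lemma}[{\rm \cite[Theorem~1.1]{TZ}}]\label{TZ}
Let $H$ be a simple group $G_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$, or ${}^3D_4(q)$, and let $r$ and $\ell$ be primes not dividing $q$, with $(H,r,\ell)\ne({}^2F_4(8),3,109)$. Then an element $x\in H$ of order $\ell$ has minimal polynomial $X^\ell-1$ on each nontrivial irreducible $H$-module of characteristic $r$. In particular, $x$ fixes a nonzero vector in each $H$-module of characteristic $r$.
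\end{lemma}

The following is the usual argument with a Frobenius subgroup.

\begin{lemma}\label{parabolic}
Let $S$ be a simple group of Lie type in characteristic $p$. Suppose that a prime $\ell\ne p$ is nonadjacent to $p$ in $\Gamma(S)$ and divides the order of a proper parabolic subgroup $P$. Then an element $x\in P$ of order $\ell$ fixes a nonzero vector in each $S$-module $V$ of characteristic $r\ne p$.
\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of $P$. If $U$ acts trivially on $V$, then so does $S$. Otherwise, take a homogeneous component $W$ of $V|_U$ on which $U$ acts nontrivially. Since $C_U(x)=1$, the element $x$ fixes no nontrivial irreducible character of $U$. So the sum $W+Wx+\dots+Wx^{\ell-1}$ is direct, and $w+wx+\dots+wx^{\ell-1}$ is a nonzero fixed vector for any $0\ne w\in W$.
\end{proof}

The last lemma rests on the constancy of Brauer characters on a torus, a device used in \cite[Section~3]{TZ}.

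\begin{lemma}\label{L2}
Let $v\equiv1\pmod4$ be a prime, and let $T$ be a cyclic subgroup of order $(v+1)/2$ in $S=PSL_2(v)$. Suppose that all elements of prime order in $T$ are fixed-point-free on an $S$-module of characteristic $r$, where $r$ does not divide $v|T|$. Then $|T|$ is a prime.
\end{lemma}

\begin{proof}
We may assume that the module is irreducible, with Brauer character $\varphi$. By hypothesis, all linear constituents of $\varphi|_T$ are faithful. Let $\rho$ be the regular character of $T$. By the character table of $S$ \cite[\S38]{Do}, each irreducible character of degree $v-1$ restricts to $T$ as $2\rho-\theta-\theta^{-1}$ for a linear character $\theta\ne1_T$, and all the other irreducible characters are constant on $T\setminus\{1\}$.

The characters of degree $v-1$ have $r$-defect zero, because $|S|=(v-1)v|T|$. None of them reduces to $\varphi$, since their restrictions contain $1_T$. So the block of $\varphi$ contains none of them. As $\varphi$ is an integral combination of the ordinary characters of its block, it is constant on $T\setminus\{1\}$. Hence all nontrivial linear characters of $T$ occur in $\varphi|_T$ with the same multiplicity, which must be positive. Thus they are all faithful, and $|T|$ is a prime.
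\end{proof}

\section{The Gruenberg--Kegel graphs of the exceptional groups}\label{graphs}

Let $\LL$ consist of the groups in Table~1 other than $G_2(3)$ and ${}^2D_n(3)$. These are the groups that Main Theorem asserts to be almost recognizable.

We write $r_i(q)$ for a prime modulo which $q$ has multiplicative order $i$. By Zsigmondy's theorem, it exists for all $q\ge2$ and all the values of $i$ used below. From the adjacency criterion of Vasil'ev and Vdovin we need only the following nonadjacencies.

\begin{lemma}[{\rm \cite[Sections~2 and~3]{VV05}, \cite[Section~2]{VV11}}]\label{cocliques}
For $L\in\LL$, the following are sets of pairwise nonadjacent vertices of $\pi_1(L)${\rm:}
\begin{itemize}
\item $\{3,a\}$ for $L={}^2G_2(q)$, where $a$ is any prime dividing the odd number $(q-1)/2${\rm;}
\item $\{3,5\}$ for $L={}^2F_4(q)${\rm;}
\item $\{r_3(q),r_4(q)\}$ for $L=F_4(q)${\rm;}
\item $\{r_{14}(q),r_{18}(q)\}$ for $L=E_7(q)$, $q=2,3${\rm;}
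\item $\{5,r_7(q),r_9(q),r_{14}(q),r_{18}(q)\}$ for $L=E_8(q)$, $q\equiv\pm2\pmod5$.
\end{itemize}
\end{lemma}

The two entries of Table~1 for ${}^2G_2(q)$ have product $\Phi_6(q)$, and those for ${}^2F_4(q)$ have product $\Phi_{12}(q)$. Recall that a prime divisor of $\Phi_d(q)$ is congruent to $1$ modulo $d$, unless it is the largest prime divisor of $d$. Reduction modulo $2$, $3$, or $5$ shows that this exception does not arise under the conditions of the table. Therefore
\begin{equation}\label{cong}
\text{for each of these numbers $\Phi_d(q)$, all prime divisors are congruent to $1$ modulo $d$.}
\end{equation}

\begin{lemma}\label{arith}
Let $L\in\LL$ and $\sigma=\sigma(L)$. Then the following hold.

$(1)$ $3\in\pi_1(L)$ and $5\notin\sigma$.

$(2)$ Some two distinct primes in $\sigma$ are congruent modulo $3$ or modulo $4$.

$(3)$ If $L$ is not of type $E_8$, then $\sigma$ contains a prime not congruent to $1$ modulo $5$.

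$(4)$ If $\sigma$ consists of isolated vertices and $5\in\pi(L)$, then $\sigma$ contains either a prime greater than $71$, or two primes each of which is congruent to $1$ modulo $8$ or modulo $12$.

$(5)$ If $\sigma$ consists of exactly two isolated vertices, then $\pi_1(L)$ is not a clique.
\end{lemma}

\begin{proof}
Since $3$ divides $|L|$, statements $(1)$ and $(2)$ can be read off from Table~1 and~\eqref{cong}.

For $(3)$, take $13$, $73$, and $757$ for the three individual groups. For $G_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$, and $F_4(q)$, the two entries of the table differ by $2q$, $2\sqrt{3q}$, $2\sqrt{2q}\,(q+1)$, and $q^2$, respectively. None of these numbers is divisible by $5$ (in the third case $q\equiv\pm2\pmod 5$). So one of the two entries is not congruent to $1$ modulo $5$, and the same is true of one of its prime divisors.

Now assume that $\sigma$ consists of isolated vertices. Then $L\ne G_2(q)$. Indeed, for $q=3^f>3$ we have
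$$\Phi_3(q)=(q-\sqrt q+1)(q+\sqrt q+1)\quad\text{or}\quad\Phi_6(q)=(q-\sqrt{3q}+1)(q+\sqrt{3q}+1),$$
according as $f$ is even or odd. The two factors exceed $1$, are prime to $6$, and differ by twice a power of $3$. So they are coprime, and one of the components has at least two vertices.

Statement $(5)$ now follows from Lemma~\ref{cocliques}. In $(4)$ we also have $L\ne{}^2G_2(q)$, as $5$ does not divide $q^3(q^3+1)(q-1)$ when $q$ is an odd power of $3$. The second alternative of $(4)$ holds for $F_4(q)$, ${}^2F_4(q)$, and ${}^2E_6(2)$. The first holds for $E_7(2)$ and $E_7(3)$, and also for $E_8(q)$, because a prime congruent to $1$ modulo $24$ is at least $73$.
\end{proof}

\section{Almost recognizability by Gruenberg--Kegel graph}\label{almost}

\begin{T}\label{main}
If $L\in\LL$ and $\Gamma(G)=\Gamma(L)$, then $G$ is almost simple. In particular, $L$ is almost recognizable by Gruenberg--Kegel graph.
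\end{T}

The second assertion follows from the first and Lemma~\ref{finite}. To prove the first, we begin with a statement in which $L$ plays no role.

\begin{prop}\label{underlined}
Let $S$ be a group from Table~$1$, let $\ell$ be a prime dividing an underlined entry in its row, and let $V$ be an $S$-module of any characteristic $r$. Then some element of order $\ell$ in $S$ fixes a nonzero vector of $V$.
\end{prop}

\begin{proof}
We may assume that $V$ is irreducible. Let $p$ be the defining characteristic of $S$.

{\it Case $r=p$.} By Lemma~\ref{GT}, only $S=E_7(2)$ and $\ell=73$ need attention. By Steinberg's theorem, $V$ is the restriction of an irreducible module with $2$-restricted highest weight for the simply connected algebraic group of type $E_7$. Every dominant weight lies above $0$ or above the minuscule weight $\omega_7$ (in Bourbaki's numbering), so one of these two is a weight of $V$ by Lemma~\ref{Premet}. Both are trivial on the torus generated by the coroots $\alpha_1^\vee,\dots,\alpha_6^\vee$, which is a maximal torus of the standard subgroup of type $E_6$. Hence all semisimple elements of $E_6(2)<S$ have nonzero fixed vectors, and $73=\Phi_9(2)$ divides $|E_6(2)|$.

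{\it Case $r\ne p$.} For $G_2(q)$, ${}^2G_2(q)$, and ${}^2F_4(q)$, apply Lemma~\ref{TZ}; the underlined entry for ${}^2F_4(8)$ is $37$, so the exception does not interfere. Next, apply the same lemma to the subgroups
$${}^3D_4(q)<F_4(q),\qquad {}^3D_4(q^2)<E_8(q),\qquad {}^3D_4(2)<F_4(2)<{}^2E_6(2)$$
(see \cite[Table~5.1]{LSS} and \cite{Atlas}), whose orders are divisible by $\Phi_{12}(q)$, $\Phi_{12}(q^2)=\Phi_{24}(q)$, and $13$, respectively. The remaining entries $17$, $73$, $757$, and $(3^{n-1}+1)/2$ divide the orders of Levi subgroups of types ${}^2D_4(2)$, $E_6(2)$, $E_6(3)$, and ${}^2D_{n-1}(3)$, respectively. As $p\in\pi_1(S)$, Lemma~\ref{parabolic} applies to them.
\end{proof}

Now let $L\in\LL$ and $\Gamma(G)=\Gamma(L)$. Put $\sigma=\sigma(G)=\sigma(L)$, and take $K$, $\overline G$, and $S$ from Lemma~\ref{GK}. Thus $s(S)\ge3$, and $\sigma$ is a union of at least two of the components in $\sigma(S)$. Assume, to the contrary, that $K\ne1$.

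For $r\in\pi(K)$, let $Z_r$ be the subgroup of elements of order dividing $r$ in $Z(K)$. It is nontrivial, and $\overline G$ acts on it by conjugation. Extending scalars, we obtain an $S$-module $V_r$ of characteristic $r$. If $x\in S$ has prime order $\ell\ne r$ and fixes a nonzero vector of $V_r$, then it fixes some $1\ne z\in Z_r$, and an $\ell$-element of $G$ mapping to $x$ commutes with $z$. Hence
\begin{equation}\label{adj}
\text{if $x$ is not fixed-point-free on $V_r$, then $\ell$ and $r$ are adjacent in $\Gamma(G)$.}
\end{equation}
Since $r\in\pi_1(G)$, it follows that
\begin{equation}\label{fpf}
\text{all elements of $S$ of prime order $\ell\in\sigma$ are fixed-point-free on $V_r$.}
\end{equation}
The next four lemmas exclude all possibilities for $S$.

\begin{lemma}
$S$ is not in Table~$1$.
\end{lemma}

\begin{proof}
Suppose that it is. By Proposition~\ref{underlined} and~\eqref{fpf}, $\sigma$ contains no underlined component. Only the rows for $E_8$ have two entries that are not underlined, so $S=E_8(u)$ for some $u$. By~\eqref{cong}, all primes in $\sigma$ are then congruent to $1$ modulo $5$, and $L=E_8(q)$ for some $q$ by Lemma~\ref{arith}(3). So $\sigma$ has at least three components. By Table~1, this forces
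$$u\equiv0,\pm1\pmod5,\qquad \sigma=\pi\bigl(\Phi_{15}(u)\Phi_{20}(u)\Phi_{30}(u)\bigr),\qquad q\equiv\pm2\pmod5.$$

The order formulas show that a prime in $\pi(S)\setminus\sigma$ divides $|E_7(u)|$ or $\Phi_{24}(u)$. The group $S$ contains a central product of $SL_2(u)$ and a quasisimple group of type $E_7(u)$ \cite[Table~5.1]{LSS}, and $5$ divides $|SL_2(u)|$. So $5$ is adjacent to all the other primes dividing $|E_7(u)|$. Therefore each vertex of $\pi_1(G)\setminus\{5\}$ nonadjacent to $5$ lies in one of the three sets
$$\pi(K),\qquad \pi(\overline G/S),\qquad \pi(\Phi_{24}(u)).$$
These are cliques, because $K$ is nilpotent, $\operatorname{Out}(S)$ is cyclic, and $S$ has a cyclic torus of order $\Phi_{24}(u)$. But Lemma~\ref{cocliques} provides four such vertices that are pairwise nonadjacent, a contradiction.
\end{proof}

\begin{lemma}\label{small}
$S$ is not in Table~$2$, and $S\ne A_n$ for $n\ge7$.
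\end{lemma}

\begin{proof}
If $S=A_n$, then $\sigma=\{n-2,n\}$, contrary to Lemma~\ref{arith}(2). If $S$ is in Table~2, then $\sigma$ consists of isolated vertices and $5\in\pi(S)\subseteq\pi(L)$. However, no prime in Table~2 exceeds $71$. The primes there that are congruent to $1$ modulo $8$ or $12$ are $13$, $17$, $37$, and $41$, and no set $\sigma(S)$ contains two of them. This contradicts Lemma~\ref{arith}(4).
\end{proof}

\begin{lemma}
$S$ is not a Suzuki group.
\end{lemma}

\begin{proof}
Let $S={}^2B_2(u)$. The prime $5$ divides $u^2+1=(u-\sqrt{2u}+1)(u+\sqrt{2u}+1)$, and $5\notin\sigma$. So $\sigma$ consists of the two components in $\sigma(S)$ that do not contain $5$; in particular, $\pi(u-1)\subseteq\sigma$. Since $u-1$ divides the order of a Borel subgroup, Lemma~\ref{parabolic} and~\eqref{fpf} show that $K$ is a $2$-group.

Now $3\in\pi_1(G)$ divides neither $|K|$ nor $|S|$. Thus $u=w^3$ for some $w$, and $\overline G$ contains a field automorphism of order $3$. This automorphism centralizes ${}^2B_2(w)$, so $3$ is adjacent to every prime dividing $w-1$. All such primes lie in $\sigma$, whence $w=2$. But ${}^2B_2(8)$ is excluded by Lemma~\ref{small}.
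\end{proof}

\begin{lemma}
$S$ is not of the form $PSL_2(u)$.
\end{lemma}

\begin{proof}
Let $S=PSL_2(u)$. As $s(S)=3$, we have $\sigma=\sigma(S)$. If $u$ is even, then $3\in\pi(u^2-1)=\sigma$, contrary to Lemma~\ref{arith}(1). So $u$ is a power of an odd prime $v$, and $v\in\sigma$.

A Borel subgroup has order $u(u-1)/2$. By Lemma~\ref{parabolic} and~\eqref{adj}, each $r\in\pi(K)$ is adjacent to all primes other than $r$ that divide $(u-1)/2$. In particular, $\pi((u-1)/2)\subseteq\pi_1(G)$. Hence $u\equiv1\pmod4$ and $\sigma=\{v\}\cup\pi((u+1)/2)$.

A Sylow $v$-subgroup of $S$ is elementary abelian. By~\eqref{fpf}, it acts faithfully on any of its one-dimensional submodules in $V_r$, so it is cyclic. Thus $u=v$ and $|\overline G/S|\le2$. It follows that $\pi_1(G)=\pi(K)\cup\pi((v-1)/2)$, and this set is a clique by the previous paragraph. Finally, $(v+1)/2$ is a prime by~\eqref{fpf} and Lemma~\ref{L2}. So $\sigma$ consists of two isolated vertices, contrary to Lemma~\ref{arith}(5).
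\end{proof}

Therefore $K=1$, and Theorem~\ref{main} is proved.

\section{Unrecognizability of the groups ${}^2B_2(q)$ and $G_2(3)$}\label{unrec}

The examples in this section are essentially those of~\cite{MPS}. We verify them directly, without tables of Brauer characters.

\begin{lemma}\label{many}
Let a group $H$ of even order act on an elementary abelian $2$-group $W\ne1$. Suppose that, for each odd prime $\ell$ nonadjacent to $2$ in $\Gamma(H)$, the elements of order $\ell$ are fixed-point-free on $W$. Then $\Gamma(W^n\rtimes H)=\Gamma(H)$ for all $n\ge1$, so $H$ is unrecognizable.
\end{lemma}

\begin{proof}
The two graphs have the same vertices, and $\Gamma(H)$ is a subgraph of $\Gamma(W^n\rtimes H)$. Let the order of $g\in W^n\rtimes H$ be a product of two distinct primes. If the image of $g$ in $H$ has smaller order, then $|g|=2\ell$, and the image has order $\ell$ and fixes $1\ne g^\ell\in W^n$. So $\ell$ is already adjacent to $2$ in $\Gamma(H)$.
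\end{proof}

\begin{prop}
The groups ${}^2B_2(q)$, where $q=2^{2m+1}>2$, and $G_2(3)$ are unrecognizable by Gruenberg--Kegel graph.
\end{prop}

\begin{proof}
Let $H={}^2B_2(q)$ act on its natural module $W=\mathbb F_q^4$, and let $x\in H$ have odd prime order $\ell$. If $\ell$ divides $q^2+1$, then $q$ has order $4$ modulo $\ell$, so $x$ is irreducible on $W$. Otherwise $\ell$ divides $q-1$, and $x$ has eigenvalues $\lambda^{\pm2^m}$ and $\lambda^{\pm(2^m+1)}$ for some $\lambda$ of order $\ell$ \cite[Chapter~XI, \S3]{HB}. None of them equals $1$, because $q-1\equiv1\pmod{2^m+1}$. In both cases $x$ is fixed-point-free, and Lemma~\ref{many} applies.

The graphs of $G_2(3)$ and $H=PSL_2(13)$ coincide: the vertices are $2$, $3$, $7$, $13$, and the only edge joins $2$ and $3$ \cite{Atlas}. Let $M$ be the permutation $\mathbb F_2H$-module on the $14$ points of the projective line. It has a series with factors $\mathbb F_2$, $W$, $\mathbb F_2$, where $W$ is the space of vectors of even weight modulo the constant vectors. An element $x\in H$ of order $7$ or $13$ has exactly two orbits on the line, so $\dim C_M(x)=2$. As $|x|$ is odd, $\dim C_M(x)=1+\dim C_W(x)+1$. Hence $C_W(x)=0$, and Lemma~\ref{many} applies again.
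\end{proof}

Together with Theorem~\ref{main}, this proves Main Theorem.

\end{document}
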